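\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{{\rm CD}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\osc}{osc}

\title{\large\bf Li--Yau inequality and Liouville theorem on weighted Riemannian manifolds of effective dimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ be the Witten Laplacian of a measure $\mu=e^{-\phi}{\rm vol}_g$ on a complete $n$-dimensional Riemannian manifold, and suppose that $\CD(0,m)$ holds for some $m\leq1$. With no bound on $\phi$ or $\nabla\phi$, we prove that the Li--Yau differential Harnack inequality holds if and only if $\mu$ is doubling, that the Cheng--Yau gradient estimate holds if and only if the elliptic Harnack inequality does, and that bounded $L$-harmonic functions are constant whenever the $L$-diffusion is stochastically complete. We also prove a local Li--Yau inequality under $\CD(-K,m)$, whose constants are controlled by $n$ and the oscillation of $\phi$. Stochastic completeness cannot be omitted, and for $n\geq3$ the Liouville and Li--Yau theorems fail for every $m\in\,]1,n[$. This answers a question of Bakry for these three classical results.
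\end{abstract}

\section{Introduction}

Three theorems underlie much of the analysis on complete manifolds with $\Ric\geq0$. They are Yau's Liouville theorem \cite{Yau}, the Cheng--Yau estimate $|\nabla\log u|\leq C/r$ for positive harmonic functions on a ball of radius $r$ \cite{CY}, and the Li--Yau inequality \cite{LY}
\begin{align}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\leq\frac Ct\label{eq:LY}
\end{align}
for positive solutions of the heat equation.

X.-D.~Li \cite{Li05} extended them to $L=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ when the $m$-Bakry--\'Emery Ricci curvature
\begin{align*}
\Ric_{m,n}(L)=\Ric+\nabla^2\phi-\frac{\nabla\phi\otimes\nabla\phi}{m-n}
\end{align*}
is non-negative for a finite $m\geq n$. Brighton \cite{Bri} proved the Liouville theorem for bounded functions when $m=\infty$. For finite $m\geq n$ the proofs use the Laplacian comparison theorem and Bochner's inequality
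\begin{align}
\tfrac12L|\nabla u|^2-\langle\nabla u,\nabla Lu\rangle\geq\Ric_{m,n}(L)(\nabla u,\nabla u)+\frac{(Lu)^2}{m}.\label{eq:Bochner}
\end{align}

Bakry asked in 2015 whether this theory extends to $m<n$; see \cite[Section 1]{KL}. Comparison geometry is now well developed for $m\leq1$, through the work of Ohta \cite{Oh}, Kolesnikov--Milman \cite{KM}, Milman \cite{Mi}, Wylie \cite{Wy17}, Wylie--Yeroshkin \cite{WY} and Kuwae--Li \cite{KL}. The last paper names gradient estimates, Liouville theorems and the Li--Yau inequality for $m\leq1$ as the next problems. Both classical tools break down here. For $m<0$ the last term of \eqref{eq:Bochner}, which drives the Li--Yau argument, has the wrong sign, and for $0\leq m\leq1$ the inequality is not available. Moreover, the Laplacian comparison theorem of \cite{KL} involves $\phi$, so by itself it yields no cut-off functions with controlled Laplacian.

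Earlier results therefore restrict $m$ further, or impose conditions on $\phi$. Kuwae, S.~Li, X.-D.~Li and Sakurai \cite{KLLS} proved Liouville theorems for $m\leq0$ under growth conditions involving the drift. Fujitani \cite{Fu} obtained a Liouville theorem and a gradient estimate for harmonic functions when $m<0$, under bounds on the weight. Fujitani--Sakurai \cite{FS} proved a Krylov--Safonov type Harnack inequality for $m=0$. The closest result on the heat equation is due to W.-Q.~Li and Z.~Zhang \cite{LZ}. They proved the parabolic Harnack inequality and Gaussian bounds for bounded weights, and a Li--Yau type estimate under an additional $L^p$-bound on $|\nabla\phi|^2$.

In this paper we treat all $m\leq1$ and arbitrary $\phi\in C^2(M)$. Under $\Ric_{m,n}(L)\geq0$ we show that
\begin{itemize}
\item the Liouville theorem holds if the $L$-diffusion does not explode (Theorem~\ref{thm:Liouville});
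\item the Cheng--Yau estimate is equivalent to the elliptic Harnack inequality (Theorem~\ref{thm:CY});
\item the Li--Yau inequality is equivalent to volume doubling (Theorem~\ref{thm:LY}).
\end{itemize}
Theorem~\ref{thm:local} is a local version of the last statement which allows negative curvature bounds. In particular, the Li--Yau inequality holds for every bounded $\phi$, with no control on $\nabla\phi$. For $n\geq3$ and $1<m<n$, the first and third statements fail even for compactly supported $\phi$ (Example~\ref{ex:range}). So $m=1$ is the exact threshold in Bakry's question.

We do not use Bochner's formula. We compare the values of a function at two points, as in the coupling method of Kendall \cite{Ke} and Cranston \cite{Cr} and its analytic versions \cite{IL,AC}, but we let the two points run on different clocks. In probabilistic language, the operator to be coupled is $e^{2\phi/(n-m)}L$ and not $L$. The corresponding variation fields come from Wylie's weighted index form \cite{Wy15}, and were used for a Frankel theorem in \cite{FS}. The clocks then cancel from the resulting differential inequality, which is why no bound on $\phi$ is needed. An iteration replaces the missing cut-off functions and gives an interior gradient estimate for the Poisson equation. The Poincar\'e inequality follows from the segment argument of Cheeger--Colding \cite{CC}, once geodesics are cut at the midpoint of the re-parametrized distance of \cite{WY,KL}.

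The last step, from the parabolic Harnack inequality and a Poisson estimate to the Li--Yau inequality, involves no curvature. Such an implication is proved on Dirichlet spaces in the recent preprint \cite[Section 6]{Dir}; see also \cite{CJKS} for gradient bounds on heat kernels. We claim no novelty for that step, and include a short proof of the version we need.

\section{Main results}

Throughout, $(M,g)$ is a connected complete smooth Riemannian manifold without boundary, of dimension $n\geq2$. We take $\phi\in C^2(M)$ and $\mu=e^{-\phi}{\rm vol}_g$. We write $B_r(x)$ for open balls, $r_x=d(x,\cdot)$, and $\osc u=\sup u-\inf u$.

The condition $\CD(K,m)$ means $\Ric_{m,n}(L)\geq K$. For $m\leq m'\leq1$ and $m''\in\,]n,\infty]$ we have
\begin{align}
\Ric_{m'',n}(L)\leq\Ric_{m,n}(L)\leq\Ric_{m',n}(L),\label{eq:mono}
\end{align}
so $\CD(K,1)$ is the weakest of these conditions.

Let $p_t(x,y)$ be the minimal heat kernel of $L$ with respect to $\mu$, and $P_t$ its semigroup. We call $L$ \emph{stochastically complete} if $P_t1=1$. Equivalently, for each $\lambda>0$, zero is the only bounded non-negative solution of $Lh=\lambda h$; see \cite[Chapter 8]{Gr09}.

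\subsection{Liouville theorem}

\begin{thm}[Liouville Theorem]\label{thm:Liouville}
Suppose that $\CD(0,m)$ holds for some $m\leq1$ and that $L$ is stochastically complete. If $u\in C^2(M)$ and both $u$ and $Lu$ are bounded, then
\begin{align}
\sup_M|\nabla u|^2\leq2\,\osc_Mu\cdot\sup_M|Lu|.\label{eq:Landau}
\end{align}
In particular, every bounded $L$-harmonic function is constant.
\end{thm}

\begin{cor}\label{cor:Liouville}
Suppose that $\CD(0,m)$ holds for some $m\leq1$ and that $\phi\geq-C(1+r_o^2)$ for some $o\in M$ and $C>0$. Then every bounded $L$-harmonic function is constant.
\end{cor}

\subsection{Cheng--Yau estimate}

\begin{thm}[Cheng--Yau Estimate]\label{thm:CY}
Suppose that $M$ is non-compact and that $\CD(0,m)$ holds for some $m\leq1$. Then the following are equivalent.
\begin{enumerate}
\item There is $H$ such that $\sup_{B_r(x)}u\leq H\inf_{B_r(x)}u$ for all $x,r$ and all positive $L$-harmonic functions $u$ on $B_{2r}(x)$.
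\item There is $C$ such that $|\nabla\log u|(x)\leq C/r$ for all $x,r$ and all positive $L$-harmonic functions $u$ on $B_r(x)$.
\end{enumerate}
The constant $C$ can be chosen to depend only on $H$.
\end{thm}

\subsection{Li--Yau inequality}

\begin{thm}[Li--Yau Inequality]\label{thm:LY}
Suppose that $\CD(0,m)$ holds for some $m\leq1$. Then the following are equivalent.
\begin{enumerate}
\item There is $D$ such that $\mu(B_{2r}(x))\leq D\mu(B_r(x))$ for all $x\in M$ and $r>0$.
\item There are $\alpha,C>0$ such that \eqref{eq:LY} holds for every positive solution of $\partial_tu=Lu$ on $M\times\,]0,\infty[$.
\end{enumerate}
The constants $\alpha$ and $C$ can be chosen to depend only on $D$.
\end{thm}

For the local statement, fix $m\leq1$, $K\geq0$ and a ball $B_R(o)$, and assume
\begin{align}
\Ric_{m,n}(L)\geq-K\quad\text{on }B_R(o).\label{eq:curv}
\end{align}
With $m_+=\max\{m,0\}$ and $1/0=\infty$, set
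\begin{align*}
K_*:=K\min\left\{\frac1{1-m_+},\ \exp\Bigl(\frac2{n-1}\osc_{B_R(o)}\phi\Bigr)\right\}.
\end{align*}
Thus for $m<1$ the number $K_*$ is bounded independently of $\phi$. If $K=0$ we put $K_*=0$ and also allow $R=\infty$, meaning $B_R(o)=M$. We call a ball $B_\rho(x)$ \emph{small} if $B_\rho(x)\subset B_R(o)$ and $K_*\rho^2\leq1$.

\begin{thm}[Local Li--Yau Inequality]\label{thm:local}
Assume \eqref{eq:curv} and
\begin{align}
\mu(B_\rho(x))\leq D\mu(B_{\rho/2}(x))\quad\text{for every small ball }B_\rho(x).\label{eq:doubling}
\end{align}
There are $\alpha,C>0$, depending only on $D$, such that every positive solution of $\partial_tu=Lu$ on $B_R(o)\times\,]0,T]$ satisfies
\begin{align}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\leq C\left(\frac1t+\frac1{R^2}+K_*\right)\quad\text{on }B_{R/2}(o)\times\,]0,T].\label{eq:localLY}
\end{align}
\end{thm}

\begin{cor}[Bounded Potentials]\label{cor:bounded}
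Assume \eqref{eq:curv} and $\osc_{B_R(o)}\phi\leq\Theta$. Then \eqref{eq:localLY} holds with $K$ in place of $K_*$, and with $\alpha,C$ depending only on $n$ and $\Theta$. In particular, positive $L$-harmonic functions on $B_R(o)$ satisfy $|\nabla\log u|^2\leq C(R^{-2}+K)$ on $B_{R/2}(o)$.
\end{cor}

\begin{cor}[Heat Kernel and Riesz Transform]\label{cor:Riesz}
Suppose that $M$ is non-compact, that $\CD(0,m)$ holds for some $m\leq1$, and that $\mu$ is doubling. Then positive $L$-harmonic functions are constant,
\begin{align*}
|\nabla_xp_t(x,y)|\leq\frac{C}{\sqrt t\,\mu(B_{\sqrt t}(y))}\exp\left(-\frac{d(x,y)^2}{Ct}\right),
\end{align*}
and $\nabla(-L)^{-1/2}$ is bounded on $L^q(\mu)$ for all $q\in\,]1,\infty[$.
\end{cor}

\subsection{Sharpness}

On Euclidean space, $\Ric_{m,n}(L)=(n-m)w^{-1}\nabla^2w$ with $w=e^{\phi/(n-m)}$. So $\CD(0,m)$ holds exactly when $w$ is convex.

\begin{example}[Stochastic completeness is needed]
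Let $m\leq1$ and $\eps>0$. Take a smooth positive convex function $w$ on $\R$ with $w(t)=\exp(-t^{2+\eps})$ for large $t$. Put $\phi(x)=(n-m)\log w(x_1)$ on $\R^n$. Then $\CD(0,m)$ holds, and $L=\Delta+b(x_1)\partial_1$, where $b(t)$ is a positive multiple of $t^{1+\eps}$ for large $t$. By Feller's test, the diffusion generated by $\partial_t^2+b\,\partial_t$ explodes. Hence $f''+bf'=f$ has a bounded positive solution, and $f(x_1)\cos x_2$ is a non-constant bounded $L$-harmonic function. Since $\phi\geq-C(1+|x|^{2+\eps})$, the exponent $2$ in Corollary~\ref{cor:Liouville} is optimal.
\end{example}

\begin{example}[Unbounded potentials, and the constant $\alpha$]\label{ex:alpha}
On $\R^n$ let $\mu=(1+|x|^2)^{-\beta/2}\d x$. Then $\CD(0,m)$ holds if $\beta\geq n-m$. The elliptic Harnack inequality holds for all $\beta$, and $\mu$ is doubling exactly when $\beta<n$; see \cite{GS}. So for $\beta\geq n$ the Cheng--Yau estimate holds while the Li--Yau inequality fails.

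Now let $0<m\leq1$ and $n-m<\beta<n$. Then Theorem~\ref{thm:LY} applies, although $\phi$ is unbounded. Let $h$ be the radial solution of $Lh=h$ with $h(0)=1$. Put $k=h'/h$, which is positive for $r>0$, and $j(r)=r^{n-1}(1+r^2)^{-\beta/2}$. Then $(jk)'=j(1-k^2)$. If $k\leq1$ everywhere, then $jk$ is positive and non-decreasing, which contradicts $j(r)\to0$. Hence $\sup k>1$. Applying \eqref{eq:LY} to $e^th$ and letting $t\to\infty$ gives $\alpha\geq\sup k^2>1$. Thus, in contrast with the case $m\geq n$, one cannot take $\alpha$ arbitrarily close to $1$ in Theorem~\ref{thm:LY}.
\end{example}

\begin{example}[Failure for $1<m<n$]\label{ex:range}
Let $n\geq3$ and $1<m<n$. Choose a smooth, even, positive, non-constant convex function $b$ on $\R$, with $b''$ supported in $\{1\leq|t|\leq2\}$. Choose a smooth even function $\phi$ which is supported in $[-3,3]$, is non-increasing on $[0,\infty[$, and satisfies $\phi'=-N$ on $[1,2]$. On $\R\times\mathbb S^{n-1}$ let
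\begin{align*}
g=\d t^2+\eps^2a(t)^2g_{\mathbb S^{n-1}},\qquad a=be^{\phi/(n-1)}.
\end{align*}
The mixed components of $\Ric_{m,n}(L)$ vanish. For unit vectors $X\perp\partial_t$,
\begin{align*}
\Ric_{m,n}(L)(\partial_t,\partial_t)&=-(n-1)\frac{b''}b-\frac{2b'\phi'}b+\frac{(m-1)\phi'^2}{(n-m)(n-1)},\\
\Ric_{m,n}(L)(X,X)&=\frac{n-2}{a^2}\left(\eps^{-2}-a'^2\right)-\frac{a''}a+\frac{a'\phi'}a.
\end{align*}
Since $b'\phi'\leq0$, the first expression is non-negative for large $N$. For $|t|\geq3$ we have $\phi=0$ and $a$ is affine, so the second is then non-negative for small $\eps$. Thus $\CD(0,m)$ holds.

The manifold has two conical ends, so $\mu(B_r(x))$ is uniformly comparable to $r^n$. Hence $\mu$ is doubling and $L$ is stochastically complete. However, $u(t)=\int_0^tb^{1-n}$ is bounded, non-constant and $L$-harmonic. So the Liouville theorem fails, and \eqref{eq:LY} fails for the stationary solution $u+\sup|u|+1$.
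\end{example}

\begin{remark}
We do not determine the best $\alpha$. In particular, we do not know whether $\alpha$ can be taken close to $1$ when $\phi$ is bounded, or when $m\leq0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:Liouville}}

In Sections 3--5 we assume \eqref{eq:curv}. By \eqref{eq:mono} we may replace $m$ with $m_+$, so from now on $0\leq m\leq1$.

\subsection{The weighted index form}

Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic. Put
\begin{align*}
f(t)=\phi(\gamma_t),\qquad w=e^{f/(n-m)},\qquad s(t)=\int_0^tw^{-2}.
\end{align*}
For $V\in C^2([0,\ell])$ define
\begin{align*}
\mathcal I(V):=\int_0^\ell\bigl((n-1)V'^2-\Ric(\dot\gamma,\dot\gamma)V^2\bigr)\d t-\bigl[V^2f'\bigr]_0^\ell.
\end{align*}
Write the boundary term as $\int(2VV'f'+V^2f'')$ and complete the square. For $V=w\eta$ we have $V'-f'V/(n-m)=w\eta'$, and we obtain
\begin{align}
\mathcal I(V)=\int_0^\ell\bigl((n-m)w^2\eta'^2-(1-m)V'^2-\Ric_{m,n}(L)(\dot\gamma,\dot\gamma)V^2\bigr)\d t.\label{eq:index}
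\end{align}
The sign of the middle term is where $m\leq1$ enters.

We write $\d\mu=J(t,\theta)\,\d t\,\d\theta$ in polar coordinates around $x=\gamma_0$. Before the cut locus, $\partial_t\log J=Lr_x$.

\begin{lem}\label{lem:index}
Suppose that $\gamma$ lies in $B_R(o)$ and that $K_*\ell^2\leq1$.
\begin{enumerate}
\item We have $\mathcal I(w)\leq2K_*\ell\,w(0)^2$.
\item If $\gamma$ is minimal and $\gamma_\ell\notin{\rm Cut}(\gamma_0)$, then $J(t,\dot\gamma_0)/s(t)^{n+1}$ is non-increasing on $]0,\ell]$.
\end{enumerate}
\end{lem}

For $K=0$, assertion (ii) follows from the volume element comparison of \cite{WY,KL}.

\begin{proof}
By \eqref{eq:index},
\begin{align*}
\mathcal I(w\eta)\leq n\int_0^\ell w^2\eta'^2+\mathcal R,\qquad\mathcal R:=\int_0^\ell\bigl(KV^2-(1-m)V'^2\bigr).
\end{align*}
If $K=0$ then $\mathcal R\leq0$. Otherwise there are two cases, according to which term attains the minimum in the definition of $K_*$.

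In the first case, $K=(1-m)K_*$. Since $\int V^2\leq2\ell V(0)^2+\ell^2\int V'^2$ and $K\ell^2\leq1-m$, we get $\mathcal R\leq2K_*\ell V(0)^2$.

In the second case, $K\max w^2\leq K_*\min w^2$. So $\mathcal R\leq K_*\ell\min w^2\cdot\max\eta^2$.

Taking $\eta=1$ proves (i). For (ii), take $\eta=s/(s(\ell)w(\ell))$. Then $V(0)=0$, $V(\ell)=1$ and $\int w^2\eta'^2=s'(\ell)/s(\ell)$. In the first case $\mathcal R\leq0$. In the second, $\min w^2\leq\ell/s(\ell)$ gives $\mathcal R\leq K_*\ell^2s'(\ell)/s(\ell)\leq s'(\ell)/s(\ell)$. The index lemma now yields
\begin{align*}
Lr_x(\gamma_\ell)\leq\mathcal I(V)\leq(n+1)\frac{s'(\ell)}{s(\ell)}.
\end{align*}
The same holds for every initial segment of $\gamma$, and (ii) follows by integration.
\end{proof}

\subsection{Two-point comparison}

\begin{lem}\label{lem:twopoint}
Let $\gamma$ be a minimal geodesic of length $\ell>0$ from $x$ to $y$. Let $u_1$ and $u_2$ be $C^2$ near $x$ and $y$ respectively, and let $\psi$ be $C^2$ and non-decreasing near $\ell$. Suppose that $u_1(x')-u_2(y')-\psi(d(x',y'))$ has a local maximum at $(x,y)$. Then, with $a=w(0)$ and $b=w(\ell)$,
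\begin{align*}
a^2Lu_1(x)-b^2Lu_2(y)\leq\psi'(\ell)\,\mathcal I(w)+\psi''(\ell)(a+b)^2.
\end{align*}
\end{lem}

\begin{proof}
Since $\psi$ is non-decreasing, the maximum persists along any smooth variation of $\gamma$ if the distance between the endpoints is replaced by the length of the varied curve. So the cut locus plays no role. Varying one endpoint at a time gives
\begin{align}
\nabla u_1(x)=-\psi'(\ell)\dot\gamma_0,\qquad\nabla u_2(y)=-\psi'(\ell)\dot\gamma_\ell.\label{eq:first}
\end{align}
Let $E_1=\dot\gamma,E_2,\dots,E_n$ be a parallel orthonormal frame along $\gamma$. For $i\geq2$ use the variation $\exp_{\gamma_t}(\eps w(t)E_i(t))$. Its endpoints move along geodesics, and the first variation of its length vanishes. By the second variation formula,
\begin{align*}
a^2\nabla^2u_1(E_i,E_i)-b^2\nabla^2u_2(E_i,E_i)\leq\psi'(\ell)\int_0^\ell\bigl(w'^2-w^2\langle R(E_i,\dot\gamma)\dot\gamma,E_i\rangle\bigr)\d t.
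\end{align*}
For $i=1$ move the endpoints to $\gamma_{\eps a}$ and $\gamma_{\ell-\eps b}$. The length becomes $\ell-\eps(a+b)$, so
\begin{align*}
a^2\nabla^2u_1(E_1,E_1)-b^2\nabla^2u_2(E_1,E_1)\leq\psi''(\ell)(a+b)^2.
\end{align*}
Finally, \eqref{eq:first} gives
\begin{align*}
-a^2\langle\nabla\phi,\nabla u_1\rangle(x)+b^2\langle\nabla\phi,\nabla u_2\rangle(y)=-\psi'(\ell)\bigl[w^2f'\bigr]_0^\ell.
\end{align*}
Adding these relations proves the lemma.
\end{proof}

For $S,\delta>0$ define
\begin{align*}
\psi_{S,\delta}(r):=S\left(\frac{2r}\delta-\frac{r^2}{\delta^2}\right)\ \text{ for }r\leq\delta,\qquad\psi_{S,\delta}(r):=S\ \text{ for }r\geq\delta.
\end{align*}
Note that $\psi_{S,\delta}(r)\leq2Sr/\delta$.

Given a relatively compact open set $\Omega$ with smooth boundary and $\lambda>0$, let $h_{\Omega,\lambda}$ solve $Lh=\lambda h$ in $\Omega$ with $h=1$ on $\partial\Omega$. Then $0\leq h_{\Omega,\lambda}\leq1$. If $\Omega=M$ is compact, then $h_{\Omega,\lambda}=0$.

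\begin{lem}\label{lem:improve}
Suppose that all minimal geodesics between points of $\Omega$ lie in $B_R(o)$ and have length $\ell$ with $K_*\ell^2\leq1$. Let $u$ be $C^2$ near $\overline\Omega$, with $\osc u\leq S$ and $|Lu|\leq F$ on $\overline\Omega$. Let $\omega\geq0$ and $\delta>0$ satisfy
\begin{align}
2S\delta^{-2}>F+\lambda\omega+K_*S.\label{eq:delta}
\end{align}
If $u(x)-u(y)\leq\psi_{S,\delta}(d(x,y))+\omega$ for all $x,y\in\overline\Omega$, then
\begin{align*}
u(x)-u(y)\leq\psi_{S,\delta}(d(x,y))+\omega\bigl(h_{\Omega,\lambda}(x)+h_{\Omega,\lambda}(y)\bigr)\quad\text{for all }x,y\in\overline\Omega.
\end{align*}
\end{lem}

\begin{proof}
Write $\psi=\psi_{S,\delta}$ and $h=h_{\Omega,\lambda}$, and put $u_1=u-\omega h$ and $u_2=u+\omega h$. Suppose that $u_1(x)-u_2(y)-\psi(d(x,y))$ has a positive maximum on $\overline\Omega\times\overline\Omega$, attained at $(x,y)$. By the hypothesis, neither point lies on $\partial\Omega$. Also $\ell=d(x,y)$ is positive since $h\geq0$, and $\ell<\delta$ since $\osc u\leq S$.

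We have $Lu_1\geq-(F+\lambda\omega)$ and $Lu_2\leq F+\lambda\omega$. Lemmas~\ref{lem:twopoint} and \ref{lem:index}(i) therefore give
\begin{align*}
-(F+\lambda\omega)(a+b)^2\leq a^2Lu_1(x)-b^2Lu_2(y)\leq\bigl(2K_*\ell\psi'(\ell)+\psi''(\ell)\bigr)(a+b)^2.
\end{align*}
Divide by $(a+b)^2$, which removes all dependence on $\phi$. Since $\ell\psi'(\ell)\leq S/2$ and $\psi''(\ell)=-2S\delta^{-2}$, the result contradicts \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Here $K_*=0$ and $R=\infty$. We may assume $S:=\osc u>0$. Put $F=\sup|Lu|$. Take any $\delta>0$ with $2S\delta^{-2}>F$, and then $\lambda>0$ so small that \eqref{eq:delta} holds with $\omega=S$.

Let $\Omega_j$ be an exhaustion of $M$ by relatively compact open sets with smooth boundary. By the maximum principle and interior estimates, $h_{\Omega_j,\lambda}$ decreases to a bounded non-negative solution of $Lh=\lambda h$. This solution vanishes by stochastic completeness. The hypothesis of Lemma~\ref{lem:improve} is trivial for $\omega=S$. Letting $j\to\infty$ in its conclusion gives
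\begin{align*}
u(x)-u(y)\leq\frac{2S}\delta\,d(x,y)\quad\text{for all }x,y\in M.
\end{align*}
Letting $\delta^{-2}\downarrow F/(2S)$ proves \eqref{eq:Landau}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Liouville}]
Fix $t_0>0$ less than the injectivity radius at $o$. By Lemma~\ref{lem:index}(ii), for $t\geq t_0$ and before the cut locus,
\begin{align*}
J(t,\theta)\leq C_0s(t)^{n+1}\leq\exp(C'(1+t^2)),
\end{align*}
with constants independent of $\theta$. Hence $\log\mu(B_r(o))\leq C''r^2$ for large $r$. Grigor'yan's volume test \cite[Chapter 11]{Gr09} shows that $L$ is stochastically complete, and Theorem~\ref{thm:Liouville} applies.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:Liouville} uses $\phi$ only along single geodesics. It therefore applies to $L=\Delta-Z$ for any $C^1$ vector field $Z$, the setting of \cite{KLLS}. One replaces $\nabla\phi$ by $Z$, $\nabla^2\phi$ by $\frac12\mathcal L_Zg$, and $f(t)$ by $\int_0^t\langle Z,\dot\gamma\rangle$.
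\end{remark}

\section{Proof of Theorem~\ref{thm:CY}}

\subsection{Gradient estimate for the Poisson equation}

For $\Lambda\geq1$ we say that a ball $B_r(x)$ has property $({\bf E}_\Lambda)$ if
\begin{align*}
0\leq h\leq1\ \text{ and }\ Lh=\Lambda r^{-2}h\ \text{ on }B_r(x)\quad\Longrightarrow\quad h(x)\leq\tfrac18.
\end{align*}
This says that the diffusion is unlikely to leave the ball in a time much shorter than $r^2/\Lambda$.

\begin{prop}\label{pr:Poisson}
Let $B_\rho(z)$ be small, and suppose that every ball $B_r(x)\subset B_\rho(z)$ with $r\leq\rho$ has property $({\bf E}_\Lambda)$. Then every $u\in C^2(B_\rho(z))$ satisfies
\begin{align*}
|\nabla u|(z)\leq24\sqrt\Lambda\left(\rho^{-1}\osc_{B_\rho(z)}u+\rho\sup_{B_\rho(z)}|Lu|\right).
\end{align*}
\end{prop}

\begin{proof}
Put $S=\osc u+\rho^2\sup|Lu|$, which we may assume finite and positive. Set $\delta=\rho/(12\sqrt\Lambda)$ and, for $j\geq0$,
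\begin{align*}
\rho_j=(1+2^{-j})\frac\rho4,\qquad r_j=\frac{\rho_j-\rho_{j+1}}2=2^{-j-4}\rho,\qquad\lambda_j=\frac\Lambda{r_j^2},\qquad\omega_j=4^{-j}S.
\end{align*}
We prove by induction that
\begin{align}
u(x)-u(y)\leq\psi_{S,\delta}(d(x,y))+\omega_j\quad\text{for }x,y\in B_{\rho_j}(z).\label{eq:induction}
\end{align}
This is trivial for $j=0$. Assume it for $j$, and choose an open set $\Omega$ with smooth boundary such that $B_{\rho_{j+1}+r_j}(z)\subset\Omega\Subset B_{\rho_j}(z)$. Since $\rho_j\leq\rho/2$, minimal geodesics between points of $\Omega$ lie in $B_\rho(z)$ and have length less than $\rho$.

The product $\lambda_j\omega_j=256\Lambda S\rho^{-2}$ does not depend on $j$, and
\begin{align*}
\sup|Lu|+\lambda_j\omega_j+K_*S\leq258\Lambda S\rho^{-2}<288\Lambda S\rho^{-2}=2S\delta^{-2}.
\end{align*}
So Lemma~\ref{lem:improve} applies with $\lambda=\lambda_j$ and $\omega=\omega_j$. For $x\in B_{\rho_{j+1}}(z)$ we have $B_{r_j}(x)\subset\Omega$, and hence $h_{\Omega,\lambda_j}(x)\leq1/8$ by $({\bf E}_\Lambda)$. This gives \eqref{eq:induction} for $j+1$.

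Letting $j\to\infty$, we find that $u$ is $(2S/\delta)$-Lipschitz on $B_{\rho/4}(z)$, which is the assertion.
\end{proof}

\subsection{Use of the elliptic Harnack inequality}

\begin{lem}\label{lem:EHI}
If $M$ is non-compact and condition {\rm(i)} of Theorem~\ref{thm:CY} holds, then all balls have property $({\bf E}_\Lambda)$, with $\Lambda$ depending only on $H$.
\end{lem}

\begin{proof}
Let $0\leq h\leq1$ and $Lh=\lambda h$ on $B_{6r}(z)$. It suffices to prove $h(z)^2\leq C/(\lambda r^2)$. Here and below, $C$ and the comparisons $\asymp$ depend only on $H$. Choose a connected open set $\Omega$ with smooth boundary such that $B_{5r}(z)\subset\Omega\Subset B_{6r}(z)$. Let $G(\cdot,\cdot)$ be its Dirichlet Green function, and let $\mathcal A=\{r\leq r_z\leq4r\}$.

We first show, following Barlow \cite{Bar}, that $G(z,\cdot)$ is comparable to a constant on $\mathcal A$. Let $y,y'$ be at distance $r$ from $z$. If $d(y,y')\leq r/2$, the Harnack inequality on $B_r(y)$ gives $G(z,y)\asymp G(z,y')$. Otherwise, let $q$ lie on a minimal geodesic from $z$ to $y'$. Then
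\begin{align*}
d(y,q)\geq\max\{d(q,y'),\ r/2-d(q,y')\}\geq r/4.
\end{align*}
A chain of eight Harnack inequalities along this geodesic gives $G(y,z)\asymp G(y,y')$. In the same way $G(y',z)\asymp G(y',y)$. Since $G$ is symmetric, again $G(z,y)\asymp G(z,y')$. Chaining along radial segments, we find $G_0>0$ such that $G:=G(z,\cdot)\asymp G_0$ on $\mathcal A$.

By Green's formula, $h(z)+\lambda\int_\Omega Gh\,\d\mu\leq1$. Therefore
\begin{align}
I:=r^{-2}\int_{\mathcal A}h^2\,\d\mu\leq\frac C{\lambda r^2G_0}.\label{eq:I}
\end{align}
Take $r^{-1}$-Lipschitz cut-off functions $\eta,\chi$ with values in $[0,1]$, as follows. The function $\eta$ equals $1$ on $B_{2r}(z)$ and vanishes outside $B_{3r}(z)$. The function $\chi$ equals $1$ on $\{2r\leq r_z\leq3r\}$ and vanishes outside $\mathcal A$. Since $hLh\geq0$, and since $G$ is positive and $L$-harmonic near $\mathcal A$, Caccioppoli's inequalities give
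\begin{align*}
\int|\nabla(\chi h)|^2\d\mu\leq I,\qquad\int\chi^2h^2|\nabla\log G|^2\d\mu\leq4\int|\nabla(\chi h)|^2\d\mu\leq4I.
\end{align*}
Now integrate by parts, use $L(h^2)\geq0$, and apply the Cauchy--Schwarz inequality:
\begin{align*}
h(z)^2=\int\langle\nabla G,\nabla(\eta h^2)\rangle\d\mu\leq\int\bigl(h^2|\nabla G|+2Gh|\nabla h|\bigr)|\nabla\eta|\,\d\mu\leq CG_0I.
\end{align*}
Together with \eqref{eq:I}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Assume (i), and let $u>0$ be $L$-harmonic on $B_r(x)$. Lemma~\ref{lem:EHI} and Proposition~\ref{pr:Poisson} give
\begin{align*}
|\nabla u|(x)\leq\frac{48\sqrt\Lambda}r\sup_{B_{r/2}(x)}u\leq\frac{48\sqrt\Lambda\,H}r\,u(x).
\end{align*}
Conversely, (i) follows from (ii) by integrating along geodesics.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

\subsection{Poincar\'e and Harnack inequalities}

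The next lemma needs neither doubling nor a bound on $\phi$ beyond the one implicit in $K_*$.

\begin{lem}\label{lem:Poincare}
Let $B_{2r}(z)$ be small, let $B=B_r(z)$, and let $u_B$ be the $\mu$-mean of $u\in C^1(B_{2r}(z))$ over $B$. Then
\begin{align*}
\int_B|u-u_B|^2\d\mu\leq2^{n+3}r^2\int_{B_{2r}(z)}|\nabla u|^2\d\mu.
\end{align*}
\end{lem}

\begin{proof}
For almost every $(x,y)\in B\times B$ we have $y\notin{\rm Cut}(x)$. The minimal geodesic $\gamma$ from $x$ to $y$ has length $\ell<2r$ and lies in $B_{2r}(z)$. Define $t_*$ by $s(t_*)=s(\ell)/2$, and put
\begin{align*}
T(x,y)=\int_{t_*}^\ell|\nabla u|^2(\gamma_t)\,\d t.
\end{align*}
The point $\gamma_{t_*}$ does not change when $x$ and $y$ are interchanged. Hence
\begin{align*}
|u(x)-u(y)|^2\leq2r\bigl(T(x,y)+T(y,x)\bigr).
\end{align*}
By Lemma~\ref{lem:index}(ii), $J(\ell,\theta)\leq2^{n+1}J(t,\theta)$ for $t\in[t_*,\ell]$, where $\theta=\dot\gamma_0$. Fix $x$ and integrate in polar coordinates $y=(\ell,\theta)$ around $x$. Since $\ell$ ranges over a subset of $[0,2r]$, we obtain
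\begin{align*}
\int_BT(x,y)\,\mu(\d y)\leq2^{n+1}\cdot2r\int_{B_{2r}(z)}|\nabla u|^2\d\mu.
\end{align*}
The lemma now follows from $2\mu(B)\int_B|u-u_B|^2\d\mu=\iint_{B\times B}|u(x)-u(y)|^2\d\mu\,\d\mu$.
\end{proof}

Write $Q_\rho(x,t)=B_\rho(x)\times\,]t-\rho^2,t]$. By a \emph{solution} we mean a classical solution of $\partial_tu=Lu$. The coefficients of $L$ do not depend on $t$, so by interior regularity $\partial_tu$ is again a solution and $\partial_t\nabla u=\nabla\partial_tu$.

We use the theorem of Grigor'yan \cite{Gr91} and Saloff-Coste \cite{SC}, in the local form of Sturm \cite[Theorem 3.5]{St}.

\begin{quote}
\emph{Let $Y\subset M$ be open. Suppose that for all balls $B_{2r}(x)\subset Y$, volume doubling and a Poincar\'e inequality of the form in Lemma~\ref{lem:Poincare} hold with uniform constants. Then there is $H\geq1$, depending only on these constants, such that for $B_{2r}(x)\subset Y$ every non-negative solution on $Q_{2r}(x,t)$ satisfies}
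\begin{align*}
\sup_{Q_r(x,t-2r^2)}u\leq H\inf_{Q_r(x,t)}u.
\end{align*}
\end{quote}

Assume \eqref{eq:doubling}. Letting $\rho\to0$ there shows $2^n\leq D$, so the constant in Lemma~\ref{lem:Poincare} is at most $8D$. Fix $z_0\in B_{R/2}(o)$ and a finite $R_0\leq\frac14\min\{R,K_*^{-1/2}\}$, and take $Y=B_{R_0}(z_0)$. Balls contained in $Y$ with radius at most $4R_0$ are small. A ball contained in $Y$ with radius at least $4R_0$ equals $Y$, and so does the concentric ball of half the radius; larger radii thus reduce to the radius $4R_0$. Hence the quoted theorem applies, with $H=H(D)$.

In the rest of this section, all balls are contained in $Y$ and have radius at most $R_0$. Taking $2r^2=\sigma$ above, we see that a non-negative solution $u$ on $Q_\rho(x,t)$ satisfies
\begin{align}
u\leq Hu(x,t)\quad\text{on }Q_{\sqrt{\sigma/2}}(x,t-\sigma),\qquad0<\sigma\leq\rho^2/2.\label{eq:Harnack}
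\end{align}

\subsection{Derivatives of positive solutions}

The arguments of this subsection use only \eqref{eq:Harnack} and Proposition~\ref{pr:Poisson}; compare \cite[Section 6]{Dir}.

\begin{lem}\label{lem:time}
There is $A=A(D)\geq1$ such that every non-negative solution on $Q_\rho(z,t_1)$ satisfies $\partial_tu(z,t_1)\geq-A\rho^{-2}u(z,t_1)$.
\end{lem}

\begin{proof}
By adding a small constant to $u$ and decreasing $\rho$ slightly, we may assume that $q:=-\partial_tu/u$ is continuous on the compact set
\begin{align*}
\Sigma=\{(x,t)\mid t\leq t_1,\ \varrho(x,t)\geq0\},\qquad\varrho(x,t):=\rho-d(z,x)-\sqrt{t_1-t}.
\end{align*}
We may also assume $q(z,t_1)>0$. Let $\varrho^2q$ attain its maximum over $\Sigma$ at $(x,t)$, and put $q_0=q(x,t)>0$ and $\varrho_0=\varrho(x,t)>0$.

Let $\eps=1/(2H)$, define $\vartheta\in\,]0,1/2[$ by $(1-2\vartheta)^{-2}=1+\eps$, and put $r=\vartheta\varrho_0$. On $Q_r(x,t)$ we have $\varrho\geq\varrho_0-2r$, and hence $q\leq(1+\eps)q_0$. So
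\begin{align*}
v:=\partial_tu+(1+\eps)q_0u
\end{align*}
is a non-negative solution on $Q_r(x,t)$, and $v(x,t)=\eps q_0u(x,t)$. By \eqref{eq:Harnack}, $v(x,t-\sigma)\leq q_0u(x,t)/2$ for $0\leq\sigma\leq r^2/2$.

The function $y(\sigma)=u(x,t-\sigma)/u(x,t)$ therefore satisfies $y'\geq q_0(y-\frac12)$ and $y(0)=1$. Thus $y(\sigma)\geq\frac12e^{q_0\sigma}$. On the other hand, $y\leq H$ by \eqref{eq:Harnack}. Taking $\sigma=r^2/2$ gives $q_0r^2\leq2\log(2H)$, and so
\begin{align*}
\rho^2q(z,t_1)\leq\varrho_0^2q_0\leq2\vartheta^{-2}\log(2H)=:A.&\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:space}
There is $C_1=C_1(D)$ such that every non-negative solution on $Q_\rho(x,t)$ satisfies
\begin{align*}
|\nabla u|(x,t-\sigma)\leq C_1\sigma^{-1/2}u(x,t),\qquad0<\sigma\leq\rho^2/2.
\end{align*}
\end{lem}

\begin{proof}
We first check property $({\bf E}_{8A})$. If $0\leq h\leq1$ and $Lh=\lambda h$ on $B_r(y)$, then $1-e^{\lambda t}h$ is a non-negative solution on $Q_r(y,0)$. Lemma~\ref{lem:time} gives $\lambda h(y)\leq Ar^{-2}$, which is $({\bf E}_{8A})$.

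Now put $r=\sqrt{\sigma/2}$ and $S=Hu(x,t)$. By \eqref{eq:Harnack}, $0\leq u\leq S$ on $Q_r(x,t-\sigma)$. For $y\in B_{r/2}(x)$, apply Lemma~\ref{lem:time} to $u$ and to $S-u$ on $Q_{r/2}(y,t-\sigma)$. This gives
\begin{align*}
|Lu|=|\partial_tu|\leq4ASr^{-2}\quad\text{on }B_{r/2}(x)\times\{t-\sigma\}.
\end{align*}
Proposition~\ref{pr:Poisson}, applied to $u(\cdot,t-\sigma)$ on $B_{r/2}(x)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $(z_0,t)\in B_{R/2}(o)\times\,]0,T]$. Take $R_0=\frac14\min\{R,K_*^{-1/2},\sqrt t\}$ and $\rho=R_0/2$. For $(y,t')\in Q_\rho(z_0,t)$ we have $Q_\rho(y,t')\subset Q_{R_0}(z_0,t)$. So by Lemma~\ref{lem:time},
\begin{align*}
v:=\partial_tu+A\rho^{-2}u
\end{align*}
is a non-negative solution on $Q_\rho(z_0,t)$. For $0<\tau\leq\rho^2/2$,
\begin{align*}
\nabla u(z_0,t)=\nabla u(z_0,t-\tau)+\int_0^\tau\bigl(\nabla v-A\rho^{-2}\nabla u\bigr)(z_0,t-\sigma)\,\d\sigma.
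\end{align*}
Apply Lemma~\ref{lem:space} to both $u$ and $v$. At the point $(z_0,t)$ we obtain
\begin{align*}
\frac{|\nabla u|}u\leq C_1\tau^{-1/2}+2C_1\tau^{1/2}\,\Xi,\qquad\Xi:=\frac{v}{u}+\frac A{\rho^2}=\frac{\partial_tu}u+\frac{2A}{\rho^2}.
\end{align*}
Since $\Xi\geq\rho^{-2}$, we may take $\tau=1/(2\Xi)$. This gives $|\nabla u|^2/u^2\leq8C_1^2\,\Xi$, which implies \eqref{eq:localLY} with $\alpha=8C_1^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Put $\kappa=e^{2\Theta/(n-1)}$, so that $K_*\leq\kappa K$. Let $B_\rho(x)$ be small. Along a radial geodesic from $x$ we have $s(2t)\leq2\kappa s(t)$ for $2t<\rho$. Lemma~\ref{lem:index}(ii) then gives $J(2t,\theta)\leq(2\kappa)^{n+1}J(t,\theta)$, provided that $2t$ is before the cut locus. Integrating, we obtain \eqref{eq:doubling} with $D=2(2\kappa)^{n+1}$, and Theorem~\ref{thm:local} applies. For $L$-harmonic functions, let $t\to\infty$.
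\end{proof}

\section{Proof of Theorem~\ref{thm:LY}}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:local} with $K=0$ and $R=\infty$.

Assume (ii). Fix $x\in M$ and $r>0$, and write $p_t=p_t(x,\cdot)$. The constants $c_1,c_2$ below depend only on $\alpha$ and $C$. By (ii),
\begin{align*}
\frac{|\nabla p_\tau|^2}{p_\tau}\leq\alpha\,\partial_\tau p_\tau+\frac C\tau p_\tau.
\end{align*}
Integrate first over $\tau\in[t,2t]$ and then over $M$. The mass $\int p_\tau\,\d\mu$ is non-increasing in $\tau$ and at most $1$, so
\begin{align*}
\int_t^{2t}\!\!\int_M\frac{|\nabla p_\tau|^2}{p_\tau}\,\d\mu\,\d\tau\leq C\log2.
\end{align*}
The Cauchy--Schwarz inequality and a dyadic summation give $\int_0^t\int_M|\nabla p_\tau|\,\d\mu\,\d\tau\leq c_1\sqrt t$.

Let $\zeta=(1-r_x/r)_+$ and $t=(r/2c_1)^2$. Since $\zeta$ is Lipschitz with compact support, we have $\partial_\tau P_\tau\zeta(x)=-\int\langle\nabla\zeta,\nabla p_\tau\rangle\d\mu$. Hence
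\begin{align*}
\int_{B_r(x)}p_t\,\d\mu\geq P_t\zeta(x)\geq1-\frac{c_1\sqrt t}r=\frac12.
\end{align*}
Along any curve $\gamma$, condition (ii) implies
\begin{align*}
\frac{\d}{\d\tau}\log p_\tau(\gamma_\tau)\geq-\frac\alpha4|\dot\gamma_\tau|^2-\frac C{\alpha\tau}.
\end{align*}
Taking minimal geodesics, we get $p_\tau(y)\leq c_2p_{\tau+t}(y')$ whenever $\tau\geq t$ and $d(y,y')\leq2r$. Therefore
\begin{align*}
\frac12\leq c_2\,p_{2t}(x)\,\mu(B_r(x)),\qquad p_{2t}(x)\,\mu(B_{2r}(x))\leq c_2\int_Mp_{3t}\,\d\mu\leq c_2.
\end{align*}
So (i) holds with $D=2c_2^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Riesz}]
The first assertion follows from \eqref{eq:LY} by letting $t\to\infty$.

Since $K=0$ and $R=\infty$, Lemma~\ref{lem:space} holds on all balls. Taking $\rho^2=2t$ and $\sigma=t$ gives
\begin{align*}
|\nabla_xp_t(x,y)|\leq C_1t^{-1/2}p_{2t}(x,y).
\end{align*}
Doubling and Lemma~\ref{lem:Poincare} imply the Gaussian upper bound for $p_t$ \cite{Gr91,SC,St}, so the gradient bound follows.

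On a non-compact doubling space, the Gaussian upper bound and this gradient bound imply that the Riesz transform is bounded on $L^q$ for all $1<q<\infty$. This is a theorem of Auscher--Coulhon--Duong--Hofmann \cite{ACDH}; see \cite{CJKS} for a setting that includes weighted manifolds.
\end{proof}

\end{document}
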